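\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Imot}{I^{\mathfrak{m}}}
\newcommand{\Il}{I^{\mathfrak{l}}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\Tm}{T^{\mathfrak{m}}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\ad}{ad}

\title{Unramified linear combinations of multiple $T$-values}
\author{Claude}
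\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaneko and Tsumura conjectured that every multiple zeta value is a $\Q$-linear
combination of multiple $T$-values. We construct a graded algebra $R$ on two
generators such that every linear form on $R$ gives a combination of multiple
$T$-values lying in the span of multiple zeta values. The growth rate of $R$ is
at least the golden ratio and less than $7/4$. We prove that if it equals the
golden ratio, then the conjecture holds in all weights. We do not prove this
equality, and the conjecture remains open.
\end{abstract}

\section{Introduction}
For an index $\kk=(k_1,\dots,k_r)\in\Z_{>0}^r$ with $k_r\ge2$, consider the series
\[
\zeta(\kk)=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}},
\]
called a multiple zeta value (MZV) of weight $k_1+\dots+k_r$ and depth $r$.
Let $\mathcal Z_N$ be the $\Q$-span of the MZVs of weight $N$.
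Brown (\cite{Br}) proved Hoffman's conjecture that the indices with entries in
$\{2,3\}$ suffice to span $\mathcal Z_N$.

Imposing parity conditions on the $n_i$ leads to linear combinations of
alternating MZVs. Two such conditions have received particular attention:
\[
t(\kk)=\sum_{\substack{0<n_1<\dots<n_r\\ n_i\equiv1\bmod2}}
\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad
T(\kk)=2^r\sum_{\substack{0<n_1<\dots<n_r\\ n_i\equiv i\bmod2}}
\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
These are Hoffman's multiple $t$-values and the multiple $T$-values (MTVs) of
Kaneko and Tsumura (\cite{KT}). Kaneko and Tsumura conjectured that the span of
each family contains all MZVs.

For multiple $t$-values this was proved by Murakami (\cite{Mu}), who adapted
Brown's method. The same method has since given Hoffman-type generators for all
alternating MZVs, in the work of Charlton (\cite{Ch}) on regularized multiple
$t$-values and of Machida (\cite{Ma}) on multiple $s$ values. For MTVs,
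Murakami (\cite{Mu}) and Xu--Zhao (\cite{XZ}) studied which individual values
of small depth are combinations of MZVs, but the conjecture is open.

Brown's method starts from a family of iterated integrals that is closed under
the motivic coaction, and the integrals defining MTVs do not form such a family.
We therefore determine the largest quotient of the fundamental group of
$\mathbb P^1\setminus\{0,\pm1,\infty\}$ that is motivic and involves only the two
differential forms defining MTVs. Its enveloping algebra is
\[
R=\Q\langle a,b\rangle/(\mu_3,\mu_5,\mu_7,\dots),
\]
where $\mu_n$ is a Lie polynomial of degree $n+1$ built from the motivic MTVs of
weight $n$ (Definition~\ref{dfn:R}). Up to scalars,
\[
\mu_3=[b,\ad_a^2b],\qquad \mu_5=[b,\ad_a^4b]-[a,\ad_b^4a].
\]
We write $T(w)=T(\kk)$ for the word $w=ba^{k_1-1}\cdots ba^{k_r-1}$, and extend
$T$ to all words by the shuffle product and $T(a)=T(b)=0$.

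\begin{thm}\label{thm:unram}
For every linear form $\phi\colon R_N\to\Q$, we have
\[
\sum_w\phi(w)\,T(w)\in\mathcal Z_N,
\]
where $w$ runs over the words of length $N$ in $a$ and $b$.
\end{thm}

Put $r_N=\dim_\Q R_N$. Since $r_{M+N}\le r_Mr_N$, the limit
$\lambda=\lim r_N^{1/N}$ exists. Let $\varphi=(1+\sqrt5)/2$, and define $c_N$ by
\[
\sum_{N\ge0}c_Nt^N=\frac{1-t^2}{(1-t-t^2)^2}
=1+2t+4t^2+8t^3+15t^4+28t^5+\cdots.
\]

\begin{thm}\label{thm:bounds}
We have $r_N\ge c_N$ for all $N$, with equality for $N\le9$. Moreover,
$\varphi\le\lambda<7/4$.
\end{thm}

Our main result says that the combinations in Theorem~\ref{thm:unram} give all
MZVs as soon as $R$ grows as slowly as it can.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[\textup{i)}] We have $\lambda=\varphi$ if and only if $r_N=c_N$ for all $N$.
\item[\textup{ii)}] If $r_n=c_n$ for all $n\le N+4$, then every MZV of weight
$N$ is of the form $\sum_w\phi(w)T(w)$ for a linear form $\phi\colon R_N\to\Q$.
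\end{enumerate}
In particular, if $\lambda=\varphi$, then every MZV is a $\Q$-linear combination
of MTVs.
\end{thm}

This falls short of the Kaneko--Tsumura conjecture, because we have not been able
to decide whether $\lambda=\varphi$. The condition is sufficient, and we do not
claim that it is necessary.

The proof runs as follows. Let $\overline\Psi$ be the generating series of motivic
MTVs, with the words taken in $R$. We show in Proposition~\ref{prop:action} that
the motivic derivation of odd weight $n\ge3$ acts by
\[
\partial_n\overline\Psi=\alpha_n\overline\Psi+\overline\Psi\beta_n,
\]
where $\alpha_n$ commutes with $a$ and $\beta_n$ commutes with $b$, and that
$\partial_1\overline\Psi=0$. Theorem~\ref{thm:unram} then follows from Glanois's
descent criterion (\cite{Gl}). Next, the Golod--Shafarevich series (\cite{GS}) of
our presentation is
\begin{equation}\label{eq:g}
g(t)=1-2t+\frac{t^4}{1-t^2}=\frac{(1-t-t^2)^2}{1-t^2},
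\end{equation}
and the condition $\lambda=\varphi$ forces $R$ to have global dimension two.
This kind of link between Hilbert series, growth and global dimension comes from
Anick (\cite{An}) and Piontkovski (\cite{Pi}). Finally, in global dimension two
the centralizer of $b$ is the product of $\Q b$ and a free Lie algebra, by the Lie
algebra version of a familiar argument for groups (see \cite{Bi}). Hence the
$\beta_n$ generate a free Lie algebra, which takes the place of the $2$-adic
matrix computation in Brown's method.

Section~2 recalls the motivic framework and rewrites the coaction in terms of
generating series. Section~3 constructs $R$ and proves Theorem~\ref{thm:unram}.
Section~4 estimates the dimensions $r_N$ and proves Theorem~\ref{thm:bounds}.
Section~5 proves Theorem~\ref{thm:main}. Section~6 shows that, apart from words
with at most three $a$'s or at most three $b$'s, no single word defines a linear
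form on $R$.

\section{Motivic setup}
In this section, we collect the facts on motivic alternating MZVs that we need.
Our notation mostly follows \cite[\S4]{Ma}.

\subsection{Motivic alternating multiple zeta values}
Let $\cH$ be the graded algebra spanned by the motivic iterated integrals
$\Imot(0;x_1,\dots,x_N;1)$ along the straight path, where $x_i\in\{0,\pm1\}$ stands
for the form $dt/(t-x_i)$. Let $\cH^1\subset\cH$ be the subalgebra of motivic MZVs.
The period map is a ring homomorphism sending each motivic integral to its value.
Put $\cA=\cH/(\zm(2))$ and $\cL=\cA_{>0}/(\cA_{>0})^2$, and write $\Il$ for the
class of an iterated integral in $\cL$.

By \cite{DG,De}, there is an isomorphism of graded comodule algebras
\begin{equation}\label{eq:f}
\cH\cong\Q\langle f_1,f_3,f_5,\dots\rangle\otimes\Q[f_2],
\end{equation}
where the words in the $f_n$ carry the shuffle product and the deconcatenation
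coproduct. We fix one such that $f_2$ corresponds to $\zm(2)$ and $f_1$ to
$\ell=\Imot(0;-1;1)$, the motivic $\log2$.

For odd $n\ge1$, let $\sigma_n\colon\cL_n\to\Q$ be the coefficient of the word
$f_n$. Let $\partial_n$ be the derivation of $\cH$ that deletes the first letter of
a word if this letter is $f_n$, and sends the word to zero otherwise.
The Goncharov--Brown formula (\cite{Go,Br}) gives
\begin{equation}\label{eq:GB}
\begin{aligned}
&\partial_n\Imot(x_0;x_1,\dots,x_N;x_{N+1})\\
&\quad=\sum_{p=0}^{N-n}\sigma_n\bigl(\Il(x_p;x_{p+1},\dots,x_{p+n};x_{p+n+1})\bigr)\\
&\qquad\qquad\times\Imot(x_0;x_1,\dots,x_p,x_{p+n+1},\dots,x_N;x_{N+1}),
\end{aligned}
\end{equation}
where $x_0=0$ and $x_{N+1}=1$.

Glanois's criterion (\cite[Corollary 5.1.3]{Gl}) states that $\xi\in\cH$ belongs
to $\cH^1$ if and only if its infinitesimal coaction vanishes in weight $1$ and
lies in $\cL_n\otimes\cH^1$ in each odd weight $n\ge3$. By induction on the weight,
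this amounts to
\begin{equation}\label{eq:H1}
\cH^1=\Q\langle f_3,f_5,\dots\rangle\otimes\Q[f_2]
\end{equation}
under \eqref{eq:f}. In particular, a subspace of $\cH$ that is stable under every
$\partial_n$ and killed by $\partial_1$ is contained in $\cH^1$.

\subsection{Generating series}
Let $E=\Q\langle e_0,e_1,e_{-1}\rangle$ and $e_\infty=-e_0-e_1-e_{-1}$. Put
\[
\Phi=\sum\Imot(0;x_1,\dots,x_N;1)\,e_{x_1}\cdots e_{x_N}.
\]
This series is group-like by the shuffle relations.
For odd $n$ and $x\in\{0,\pm1\}$, put
\[
\psi_{n,x}=\sum\sigma_n\bigl(\Il(0;x_1,\dots,x_n;x)\bigr)\,e_{x_1}\cdots e_{x_n}.
\]
Since products vanish in $\cL$, this is a Lie polynomial. We have $\psi_{n,0}=0$.
Let $D_n$ be the derivation of $E$ given by
\[
D_n(e_x)=[\psi_{n,x},e_x]\qquad(x\in\{0,\pm1\}).
\]

\begin{lem}\label{lem:series}
We have $\partial_n\Phi=D_n(\Phi)+\Phi\,\psi_{n,1}$, where $\partial_n$ acts on the
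coefficients and $D_n$ acts on the words.
\end{lem}

\begin{proof}
Path composition gives $\Il(x;u;y)=\Il(0;u;y)-\Il(0;u;x)$. Thus, by \eqref{eq:GB},
the series $\partial_n\Phi$ is obtained from $\Phi$ by inserting
$\psi_{n,y}-\psi_{n,x}$ between two consecutive entries $x,y$ of
$(0;x_1,\dots,x_N;1)$, in all possible ways. Each letter $e_x$ receives
$\psi_{n,x}$ on its left and $-\psi_{n,x}$ on its right, and these terms add up to
$D_n(\Phi)$. The two endpoints contribute $-\psi_{n,0}\Phi=0$ and $\Phi\,\psi_{n,1}$.
\end{proof}

Let $\tau$ be the automorphism of $E$ fixing $e_0$ and exchanging $e_1$ and
$e_{-1}$. Let $\iota$ be the automorphism fixing $e_{\pm1}$ and exchanging $e_0$ and
$e_\infty$. They are induced by $t\mapsto-t$ and $t\mapsto1/t$.

The motivic fundamental groupoid of $\mathbb P^1\setminus\{0,\pm1,\infty\}$ is
equivariant for these two maps, and it does not change when a tangential base point
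is multiplied by $-1$ (\cite[\S5]{DG}). The derivation $D_n-\ad\psi_{n,1}$ is the
action of $\sigma_n$ on the de Rham fundamental group based at $1$, and the point
$1$ is fixed by $t\mapsto1/t$. Hence this derivation commutes with $\iota$.
Applying it to $e_\infty=\iota(e_0)$, and using $t\mapsto-t$ for the first identity,
we obtain
\begin{equation}\label{eq:sym}
\psi_{n,-1}=\tau(\psi_{n,1}),\qquad
D_n(e_\infty)=[\psi_{n,1}-\iota(\psi_{n,1}),\,e_\infty].
\end{equation}

\subsection{Motivic multiple $T$-values}
Define an algebra homomorphism $\theta\colon E\to\Q\langle a,b\rangle$ by
\[
\theta(e_0)=a,\qquad\theta(e_{-1})=b,\qquad\theta(e_1)=-b.
\]
The coefficients of $\theta(\Phi)$ are iterated integrals of $dt/t$ and
$2\,dt/(1-t^2)$. For $k_r\ge2$, let $\Tm(\kk)$ be the coefficient of
$ba^{k_1-1}\cdots ba^{k_r-1}$. Its period is $T(\kk)$ by \cite[\S2]{KT}.
Let $\cT\subset\cH$ be the span of $1$ and all $\Tm(\kk)$.

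The part of degree one of $\theta(\Phi)$ is $\ell b$. Therefore
\[
\Psi=\theta(\Phi)\exp(-\ell b)
\]
is group-like, has no term of degree one, and agrees with $\theta(\Phi)$ on all
words beginning with $b$ and ending with $a$. These words, together with $a$ and
$b$, generate the shuffle algebra. It follows that all coefficients of $\Psi$ lie in
$\cT$, and that the coefficient of $w$ has period $T(w)$.

The automorphism $t\mapsto(1-t)/(1+t)$ reverses the path and exchanges the two
forms up to sign. It gives the duality of MTVs (\cite[\S3.1]{KT}), which holds
motivically by functoriality. Thus $\Psi$ is invariant under the operation that
reverses each word and exchanges $a$ and $b$.

\section{Unramified combinations of multiple $T$-values}
In this section, we construct the algebra $R$ and compute the action of the
derivations $\partial_n$ on the image of $\Psi$.

For odd $n$, write
\[
\theta(\psi_{n,1})=\alpha_n+\beta_n,
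\]
where $\alpha_n$ has even degree in $b$ and $\beta_n$ has odd degree in $b$.
Then $\alpha_n$ has odd degree in $a$ and $\beta_n$ has even degree in $a$.
Both are Lie polynomials, and $\alpha_1=0$, $\beta_1=b$.

\begin{lem}\label{lem:ab}
Let $n\ge3$ be odd.
\begin{enumerate}
\item[\textup{i)}] We have $[a,\alpha_n]+[b,\beta_n]=0$.
\item[\textup{ii)}] Modulo terms of degree at least $3$ in $b$, the element $\beta_n$
is a nonzero multiple of $\ad_a^{n-1}b$.
\item[\textup{iii)}] Exchanging $a$ and $b$ exchanges $\alpha_n$ and $\beta_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Under $\theta$, the automorphisms $\tau$ and $\iota$ become $b\mapsto-b$ and
$a\mapsto-a$. Hence
\[
\theta(\psi_{n,-1})=\alpha_n-\beta_n,\qquad
\theta(\iota(\psi_{n,1}))=-\alpha_n+\beta_n.
\]
By the definition of $D_n$, we have
\[
\theta(D_n(e_\infty))=[\alpha_n+\beta_n,b]-[\alpha_n-\beta_n,b]=2[\beta_n,b].
\]
By \eqref{eq:sym}, the same element equals $[2\alpha_n,-a]$. This proves i).

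The coefficient of $ba^{n-1}$ in $\beta_n$ is the value of $\sigma_n$ on
\[
\Tm(n)=\Imot(0;-1,\{0\}^{n-1};1)-\Imot(0;1,\{0\}^{n-1};1).
\]
This element has depth one and odd weight, so it is primitive and corresponds to a
multiple of $f_n$. The multiple is nonzero because $T(n)>0$. This proves ii).

Modulo products, $\Psi$ and $\theta(\Phi)$ have the same coefficients in weight $n$.
A Lie polynomial of odd degree is unchanged when its words are reversed. Duality
therefore shows that $\alpha_n+\beta_n$ is symmetric in $a$ and $b$, which gives iii).
\end{proof}

\begin{dfn}\label{dfn:R}
For odd $n\ge3$, put $\mu_n=[b,\beta_n]=-[a,\alpha_n]$. Let $\fr$ be the quotient of
the free Lie algebra on $a,b$ by the ideal generated by all $\mu_n$, and let
\[
R=U(\fr)=\Q\langle a,b\rangle/(\mu_3,\mu_5,\dots).
\]
We write $\overline\theta\colon E\to R$ for the map induced by $\theta$, and
$\overline\Psi$ for the image of $\Psi$ in $\prod_N\cH_N\otimes R_N$.
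\end{dfn}

\begin{exa}
The element $\mu_3$ has bidegree $(2,2)$ in $(a,b)$, and $\mu_5$ has components of
bidegrees $(4,2)$ and $(2,4)$. Lemma~\ref{lem:ab} determines these components up to
a common scalar, and gives the two formulas in the introduction.
\end{exa}

\begin{prop}\label{prop:action}
We have $\partial_1\overline\Psi=0$, and
\[
\partial_n\overline\Psi=\alpha_n\overline\Psi+\overline\Psi\beta_n
\qquad\text{for odd }n\ge3.
\]
\end{prop}

\begin{prf}
\end{prf}
\begin{proof}
Let $n\ge1$ be odd. In $R$ we have $[a,\alpha_n]=[b,\beta_n]=0$. Therefore
\[
\overline\theta(D_ne_0)=0=[\alpha_n,a],\qquad
\overline\theta(D_ne_{\pm1})=[\alpha_n\pm\beta_n,\mp b]=[\alpha_n,\mp b].
\]
By the Leibniz rule, it follows that
\begin{equation}\label{eq:inner}
\overline\theta\circ D_n=\ad(\alpha_n)\circ\overline\theta.
\end{equation}
Lemma~\ref{lem:series} now gives
\[
\partial_n\overline\theta(\Phi)
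=[\alpha_n,\overline\theta(\Phi)]+\overline\theta(\Phi)(\alpha_n+\beta_n)
=\alpha_n\overline\theta(\Phi)+\overline\theta(\Phi)\beta_n.
\]
If $n\ge3$, the factor $\exp(-\ell b)$ is killed by $\partial_n$ and commutes with
$\beta_n$, so we obtain the stated formula. If $n=1$, the right-hand side is
$\overline\theta(\Phi)b$, and it cancels against the derivative of $\exp(-\ell b)$.
\end{proof}

\begin{rem}\label{rem:max}
By \eqref{eq:inner}, the kernel of $\overline\theta$ is stable under every $D_n$.
On the other hand, $\theta(D_n(e_1+e_{-1}))=2\mu_n$. Hence this kernel is the
smallest two-sided ideal of $E$ that contains $e_1+e_{-1}$ and is stable under every
$D_n$. This is the maximality property of $R$ mentioned in the introduction.
\end{rem}

Let $\cU_N\subset\cH_N$ be the space of elements
$(\mathrm{id}\otimes\phi)(\overline\Psi)$, where $\phi$ runs over the linear forms on
$R_N$, and put $\cU=\bigoplus_N\cU_N$.

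\begin{thm}\label{thm:munram}
The space $\cU$ is a subalgebra of $\cT\cap\cH^1$ containing $\zm(2)$.
\end{thm}

\begin{proof}
It is a subalgebra because $\overline\Psi$ is group-like for the coproduct of
$U(\fr)$. It lies in $\cT$ because the coefficients of $\Psi$ do. By
Proposition~\ref{prop:action}, it is stable under every $\partial_n$ and killed by
$\partial_1$, so it lies in $\cH^1$. Finally, $R$ has no relation of degree two.
Thus $\cU$ contains $\Tm(2)$, which is a nonzero element of $\cH^1_2=\Q\,\zm(2)$.
\end{proof}

Theorem~\ref{thm:unram} follows by taking periods.

\section{Dimensions of $R$}
In this section, we bound the Hilbert series $H_R(t)=\sum_Nr_Nt^N$ from both sides.
Inequalities between power series are meant coefficientwise.

\subsection{Lower bound}
Write $\mu_n=\mu_n'a+\mu_n''b$ in $\Q\langle a,b\rangle$. The presentation of $R$
gives the standard exact sequence of graded left $R$-modules
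\begin{equation}\label{eq:res}
0\longrightarrow K\longrightarrow\bigoplus_{n\ge3\ \mathrm{odd}}R\,\varepsilon_n
\longrightarrow R\,\varepsilon_a\oplus R\,\varepsilon_b
\longrightarrow R\longrightarrow\Q\longrightarrow0.
\end{equation}
Here $\varepsilon_a\mapsto a$, $\varepsilon_b\mapsto b$ and
$\varepsilon_n\mapsto\mu_n'\varepsilon_a+\mu_n''\varepsilon_b$, the generator
$\varepsilon_n$ has degree $n+1$, and $K$ is defined as the kernel.
Taking Hilbert series, we obtain
\begin{equation}\label{eq:euler}
g(t)H_R(t)=1+H_K(t),
\end{equation}
with $g(t)$ as in \eqref{eq:g}.

\begin{lem}\label{lem:lower}
We have $r_N\ge c_N$ for all $N$. For $M\ge0$, the equality $r_N=c_N$ holds for all
$N\le M$ if and only if $K$ vanishes in degrees at most $M$.
\end{lem}

\begin{proof}
The series
\[
\frac1{g(t)}=\frac1{1-t-t^2}\cdot\frac1{1-(t+t^3+t^5+\cdots)}=\sum_Nc_Nt^N
\]
has non-negative coefficients and constant term $1$. By \eqref{eq:euler}, we have
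$H_R-1/g=H_K/g$, and both assertions follow.
\end{proof}

\subsection{Upper bound}
Put $b_j=\ad_a^jb$. The products $b_{j_1}\cdots b_{j_r}a^m$ with $r,m\ge0$ form a
basis of $\Q\langle a,b\rangle$.

\begin{prop}\label{prop:span}
The algebra $R$ is spanned by the products $b_{j_1}\cdots b_{j_r}a^m$ such that
$j_s\le j_{s+1}+1$ for $1\le s<r$.
\end{prop}

\begin{proof}
Identify $b_ib_j$ with $x^iy^j$, so that $\ad_a$ becomes multiplication by $x+y$.
By Lemma~\ref{lem:ab}~ii), the relation $\ad_a^{d-2k}\mu_{2k+1}$ is a nonzero
multiple of
\[
(x+y)^{d-2k}(x^{2k}-y^{2k})\qquad(1\le k\le d/2)
\]
modulo terms of degree at least $4$ in $b$. For fixed $d$, these polynomials are
linearly independent, since the $k$th one has degree $2k-1$ after the substitution
$y=1-x$. Each is the product of $x^2-y^2$ and a symmetric form of degree $d-2$.
The space of all such products has dimension $\lfloor d/2\rfloor$, so they form a
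basis of it.

Let $i\ge j+2$. This space, for $d=i+j$, contains
\[
(x^2-y^2)(xy)^j(x+y)^{i-j-2}=x^iy^j+(\text{terms of lower degree in }x).
\]
Hence $b_ib_j$ is equal in $R$ to a combination of products $b_{i'}b_{j'}$ with
$i'<i$ and of terms of higher degree in $b$. Substituting this into
$b_{j_1}\cdots b_{j_r}a^m$ either increases $r$ or makes $(j_1,\dots,j_r)$
lexicographically smaller. In a fixed total degree, the process terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Lemma~\ref{lem:lower} gives $r_N\ge c_N$, and hence $\lambda\ge\varphi$.

For the upper bound, we count the products in Proposition~\ref{prop:span}.
The letter $b_j$ has degree $j+1$. The words $b_{j_1}\cdots b_{j_k}$ in which every
adjacent pair is forbidden, that is, $j_s\ge j_{s+1}+2$ for all $s$, have generating
series $t^{k^2}/((1-t)\cdots(1-t^k))$. By inclusion--exclusion (\cite{CSV}), the
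generating series of the words with no forbidden pair is the reciprocal of the
alternating sum of these series. Taking the factor $a^m$ into account, we obtain
$H_R\le1/h$, where
\begin{align*}
h(t)&=(1-t)\sum_{k\ge0}\frac{(-1)^kt^{k^2}}{(1-t)\cdots(1-t^k)}\\
&=\frac1{1-t^2}\Bigl((1-t-t^2)^2-\frac{t^9}{1-t^3}
+\frac{t^{16}}{(1-t^3)(1-t^4)}-\cdots\Bigr).
\end{align*}
Let $0<t\le4/7$. From the second term on, the last series alternates and its terms
decrease in absolute value. Moreover,
\[
(1-t-t^2)^2\ge\Bigl(\frac5{49}\Bigr)^2>\frac1{100}>\frac{t^9}{1-t^3}.
\]
Thus $h(t)>0$. The function $1/h$ is meromorphic in the unit disc and has
non-negative Taylor coefficients. By Pringsheim's theorem, its radius of convergence
exceeds $4/7$. Therefore $\lambda<7/4$.

Finally, $1/h=1/g+t^9+O(t^{10})$. Hence $r_N=c_N$ for $N\le8$, and
$c_9\le r_9\le c_9+1$, where $c_9=290$. Each $\mu_n$ has even degree in $b$, so $R$
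is graded by the parity of the degree in $b$. By Lemma~\ref{lem:ab}, exchanging $a$
and $b$ sends $\mu_n$ to $-\mu_n$, and so defines an automorphism of $R$. For odd
$N$, it exchanges the two parity components of $R_N$. Thus $r_9$ is even, and
$r_9=290$.
\end{proof}

\section{Proof of the main theorem}
We begin with part i) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:growth}
The following conditions are equivalent\textup{:}
$\lambda=\varphi$\textup{;} $K=0$\textup{;} $r_N=c_N$ for all $N$.
\end{prop}

\begin{proof}
The last two conditions are equivalent by Lemma~\ref{lem:lower}, and they imply the
first. Conversely, suppose that $\lambda=\varphi$ and that $K$ has a nonzero
homogeneous element, of degree $m$. The enveloping algebra $R$ has no zero divisors,
and $K$ is contained in a free module. Hence this element generates a free submodule,
and $H_K\ge t^mH_R$.

For $0<t<1/\varphi$, the series $H_R(t)$ converges, and so does $H_K(t)$.
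By \eqref{eq:euler}, we have $g(t)H_R(t)\ge1+t^mH_R(t)$, and therefore $g(t)>t^m$.
Letting $t$ tend to $1/\varphi$ gives $0\ge\varphi^{-m}$, a contradiction.
\end{proof}

In the rest of this section, we fix $N\ge3$ and assume that
\begin{equation}\label{eq:hyp}
r_n=c_n\qquad\text{for all }n\le N+4.
\end{equation}
Let $\mathfrak f$ be the free Lie algebra on $x_3,x_5,\dots$, where $x_n$ has degree
$n$. For $p\in\mathfrak f$, we write $p(\beta)\in\fr$ for the result of the
substitution $x_n\mapsto\beta_n$. We define $p(-\alpha)\in\fr$ and the derivation
$p(\partial)$ of $\cH$ in the same way.

\begin{prop}\label{prop:free}
The map $p\mapsto p(\beta)$ is injective in degrees at most $N+3$.
\end{prop}

\begin{proof}
Let $\fz$ be the centralizer of $b$ in $\fr$, and let $\fc$ be its part of degree at
least two. Since $[a,b]\ne0$ in $\fr$, the Lie algebra $\fz$ is the direct product
$\Q b\times\fc$.

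By \eqref{eq:hyp} and Lemma~\ref{lem:lower}, the module $K$ vanishes in degrees at
most $N+4$. Thus \eqref{eq:res} extends to a graded free resolution of $\Q$ whose
term of homological degree three vanishes in degrees at most $N+4$. By the
Poincar\'e--Birkhoff--Witt theorem, $R$ is free over $U(\fz)$, so this is also a free
resolution over $U(\fz)$. Hence $H_3(\fz,\Q)$ vanishes in degrees at most $N+4$.

By the K\"unneth formula, $H_3(\fz,\Q)$ contains $\Q b\otimes H_2(\fc,\Q)$. Therefore
$H_2(\fc,\Q)$ vanishes in degrees at most $N+3$. For a positively graded Lie algebra,
$H_2$ is the space of relations in a minimal presentation. It follows that a minimal
homogeneous generating set of $\fc$ satisfies no relation of degree at most $N+3$.

It remains to show that $\beta_3,\beta_5,\ldots\in\fc$ can be included in such a
generating set. As their degrees are distinct, it suffices to show that
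$\beta_n\notin[\fc,\fc]$. Let $\mathfrak q$ be the quotient of the free Lie algebra on
$a,b$ by its part of degree at least two in $b$. Every $\mu_n$ vanishes in
$\mathfrak q$, so we have a map $\fr\to\mathfrak q$. This map kills $[\fc,\fc]$,
because every Lie monomial of degree at least two contains $b$. It does not kill
$\beta_n$, by Lemma~\ref{lem:ab}~ii).
\end{proof}

\begin{prop}\label{prop:detect}
Let $p\in\mathfrak f$ be nonzero and homogeneous of degree $n\le N$. Then
$p(\partial)\colon\cU_n\to\cH_0=\Q$ is nonzero.
\end{prop}

\begin{proof}
Suppose that two derivations $\partial,\partial'$ of $\cH$ satisfy
\[
\partial\overline\Psi=-u\overline\Psi+\overline\Psi v,\qquad
\partial'\overline\Psi=-u'\overline\Psi+\overline\Psi v'
\]
with $u,v,u',v'\in\fr$. Since they act only on the coefficients, we have
\[
[\partial,\partial']\overline\Psi=-[u,u']\overline\Psi+\overline\Psi[v,v'].
\]
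Proposition~\ref{prop:action} therefore gives
\[
p(\partial)\overline\Psi=-p(-\alpha)\overline\Psi+\overline\Psi\,p(\beta).
\]
The component of the right-hand side in $\cH_0\otimes R_n$ is $p(\beta)-p(-\alpha)$.
We must show that this element is nonzero.

If $n=3$, it is a nonzero multiple of $\alpha_3+\beta_3$, which is nonzero because
$R$ has no relation of degree three. Let $n>3$, and suppose that
$p(\beta)=p(-\alpha)$. The left-hand side commutes with $b$, and the right-hand side
commutes with $a$. Hence $p(\beta)$ is central in $\fr$, and in particular
$[p(\beta),\beta_3]=0$. Proposition~\ref{prop:free} then gives $[p,x_3]=0$ in
$\mathfrak f$. This is impossible, since the centralizer of $x_3$ in $\mathfrak f$
is $\Q x_3$.
\end{proof}

We can now prove the motivic form of part ii).

\begin{thm}\label{thm:mmain}
Under the assumption \eqref{eq:hyp}, we have $\cU_n=\cH^1_n$ for all $n\le N$.
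In particular, $\cH^1_n\subset\cT$ for all $n\le N$.
\end{thm}

\begin{proof}
We use induction on $n$. For $n\le2$, the assertion follows from
Theorem~\ref{thm:munram}. Let $3\le n\le N$, and let $\chi$ be a linear form on
$\cH^1_n$ that vanishes on $\cU_n$. Since $\cU$ is an algebra, the induction
hypothesis shows that $\chi$ vanishes on all products of elements of positive weight.

In terms of \eqref{eq:H1}, the form $\chi$ thus kills all multiples of $f_2$ and all
proper shuffle products. By Ree's theorem (\cite[Theorem 3.1]{Re}), the linear forms
on words that kill proper shuffle products are exactly the Lie polynomials. Reversal
of words preserves Lie polynomials, so $\chi=p(\partial)$ for some $p\in\mathfrak f$
of degree $n$. Proposition~\ref{prop:detect} forces $p=0$. Hence $\cU_n=\cH^1_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part i) is contained in Proposition~\ref{prop:growth}. Part ii) follows by taking
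periods in Theorem~\ref{thm:mmain}, or in Theorem~\ref{thm:munram} if $N\le2$.
\end{proof}

\section{Single multiple $T$-values}
In Brown's theorem, the generators are single words: the words of the Hoffman basis
define linear forms on the motivic quotient
$\Q\langle e_0,e_1\rangle/(e_0^3,e_1^2)$. In this section, we show that nothing
similar happens for MTVs. By Remark~\ref{rem:max}, it is enough to consider the
quotient $R$.

\begin{prop}\label{prop:words}
Let $w$ be a word in $a$ and $b$, and suppose that taking the coefficient of $w$
defines a linear form on $R$. Then $w$ contains at most three $a$'s or at most three
$b$'s.
\end{prop}

\begin{proof}
If $w=uw'v$, then the coefficient of $w$ in $u\mu_nv$ is the coefficient of $w'$ in
$\mu_n$. Hence no factor of $w$ occurs in any $\mu_n$. By Lemma~\ref{lem:ab}~ii), the
word $ba^jba^k$ occurs in $\mu_{j+k+1}$ whenever $j\ge0$, $k\ge1$ and $j+k$ is even.
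In particular, $baba$ is not a factor of $w$.

Suppose that a factor $aa$ of $w$ has at least two $b$'s to its left. Then $w$ has a
factor $ba^jbaa$. This is excluded by the case $k=2$ if $j$ is even, and by the case
$k=1$ if $j$ is odd. Since the relations are symmetric in $a$ and $b$ up to sign, no
factor $bb$ of $w$ has two $a$'s to its left either.

We may assume that $w$ contains each letter at least twice and, by symmetry, that the
second $b$ comes after the second $a$. From the second $b$ on, the letters of $w$ must
then alternate. As $baba$ does not occur, at most one further $b$ follows.
\end{proof}

Thus the only single MTVs obtained from Theorem~\ref{thm:unram} have depth at most
three, or are dual to such values. This agrees with the conjecture of Kaneko and
Tsumura (\cite[\S5]{KT}) that no other single MTV is a $\Q$-linear combination of
MZVs.

\end{document}
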